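\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=27mm]{geometry}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\kg{\mathfrak k}
\newcommand\tg{\mathfrak t}
\newcommand\ag{\mathfrak a}
\newcommand\sg{\mathfrak s}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\spg{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\ug{\mathfrak u}
\newcommand\eg{\mathfrak e}
\newcommand\fg{\mathfrak f}
\newcommand\SO{\mathrm{SO}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\mathrm{id}}
\newcommand\ve{\varepsilon}
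\newcommand\ic{\mathbf{i}}
\newcommand\hv{h^{\vee}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ip{\langle\cdot,\cdot\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Geodesic orbit spaces and a trace inequality]{Geodesic orbit spaces with a simple isotropy group: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Chen, Nikolayevsky and Nikonorov, of the geodesic orbit metrics on compact, simply connected homogeneous spaces $G/H$ with $H$ simple. A trace inequality shows that such a metric is naturally reductive unless the isotropy module has a smaller index than the adjoint module. Few spaces satisfy the latter condition, and their geodesic orbit metrics can be found directly.
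\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $M=G/H$ be a homogeneous space of a connected Lie group $G$, with $H$ compact. An invariant Riemannian metric $g$ on $M$ is called a \emph{geodesic orbit} (GO) metric if each of its geodesics is a trajectory of a one-parameter subgroup of $G$. It is called \emph{naturally reductive} if the Lie algebra $\h$ of $H$ has an $\Ad(H)$-invariant complement $\p \cong T_{eH}M$ in the Lie algebra $\g$ of $G$ such that $g([P,P']_\p,P)=0$ for all $P,P'\in\p$. Both notions will always refer to the given group $G$. A \emph{normal} metric, that is, one induced by a bi-invariant metric on $G$, is naturally reductive, and a naturally reductive metric is GO. The theory of GO spaces goes back to Kowalski and Vanhecke \cite{KV}; an account of it can be found in \cite{BN}.

Our standing assumptions are that $M$ is compact and simply connected, that the action of $G$ is almost effective, and that \emph{$\h$ is simple}. The homotopy sequence of $G \to M$ then shows that $H$ is connected and that the compact group $G$ is semisimple. In this setting, the naturally reductive and the GO metrics were determined by Chen, Nikolayevsky and Nikonorov \cite{CNN}. The purpose of this paper is to give a much simpler proof of their classification, which consists of the two theorems below.

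Let $\g_1,\dots,\g_N$ be the simple ideals of $\g$ and $\pi_i:\g\to\g_i$ the projections. Put $I=\{i : \pi_i\h\ne0\}$ and $I_0=\{i:\pi_i\h=\g_i\}$. Choose an invariant inner product $\ip_i$ on each $\g_i$ so that, for $i \in I$, its pull-back to $\h$ is minus the Killing form of $\h$.

\begin{theorem}\label{th:natred}
Under the standing assumptions, the naturally reductive metrics on $M$ are precisely those defined by the following complements $\p$ and inner products on them.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\p=\bigoplus_{i\ne j}\g_i$ for some $j\in I_0$, with the inner product $\sum_{i\ne j}\gamma_i\ip_i$, $\gamma_i>0$.
\item $\p$ is the orthogonal complement to $\h$ for a form $Q=\sum_i\gamma_i\ip_i$, with the inner product $Q|_\p$. Here either all the $\gamma_i$ are positive, or all but one are positive, the remaining one has its index in $I_0$, and $\sum_{i\in I}\gamma_i<0$.
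\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:go}
Under the standing assumptions, let $g$ be a GO metric on $M$ which is not naturally reductive. Then, up to a finite cover, $G=G_1\times G'$, where $G_1 \supset H$ is simple and $G'$ is semisimple or trivial, and $M$ is the Riemannian product of $G_1/H$ and the group $G'$ with a bi-invariant metric. Up to a finite cover, $G_1/H$ is one of the spaces
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\SO(9)/\Spin(7)$;
\item $\SO(10)/\Spin(7)$;
\item $\SO(11)/\Spin(7)$;
\item $\mathrm E_6/\Spin(10)$;
\item $\SU(n+p)/\SU(n)$, $1\le p<n$;
\item $\SO(2n+1)/\SU(n)$, $n\ge3$;
\item $\SO(4n+2)/\SU(2n+1)$, $n\ge2$;
\item $\Sp(n+1)/\Sp(n)$, $n\ge1$;
\item $\SU(2n+1)/\Sp(n)$, $n\ge2$;
\item $\Spin(8)/\mathrm G_2$;
\item $\SO(9)/\mathrm G_2$,
\end{enumerate}
and it carries a non-normal metric from Table~\ref{t:go}. In particular, if $M$ is an irreducible Riemannian manifold, then $G$ is simple and $M$ itself is on this list. Conversely, all these products are GO and not naturally reductive.
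\end{theorem}

\begin{remark}
The factor $G'$ can be trivial even when $M$ is reducible, since the space $\Spin(8)/\mathrm G_2=S^7\times S^7$ has invariant product metrics.
\end{remark}

The substantial result is Theorem~\ref{th:go}. Its proof in \cite{CNN} treats trivial, large and adjoint submodules of the isotropy module separately, and then goes through the simple groups $H$ one at a time. It depends on the list of representations with a principal stabiliser of positive dimension \cite{HH}, on a number of tensor product decompositions, and on two earlier classifications of GO spaces \cite{CN,Tam}. Recently Chen, Chen, Yan and Zhu \cite{CCYZ} have classified the GO metrics for $G$ simple and $H$ arbitrary. Their theorem includes the case of simple $G$ in Theorem~\ref{th:go}. Its proof, of some sixty pages, combines rigidity criteria based on stabilisers with inventories of embeddings.

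We use none of these results. The new step is Proposition~\ref{p:trace}, which is proved in under a page with no case distinctions. It implies that a GO metric is naturally reductive whenever the Killing form of $\g$ is, on $\h$, at least twice as large as that of $\h$. What remains is a numerical inequality between dual Coxeter numbers, and its solutions are not many more than the spaces of Theorem~\ref{th:go}. The only tables we need from the literature are Dynkin's lists of the modules of index at most $2$ and of the maximal subalgebras of the exceptional algebras.

The idea of comparing traces at a point of a generic orbit is due to Andreev, Vinberg and Elashvili \cite{AVE}, who applied it to an element of the stabiliser. We apply it to the linearisation of the geodesic equation. Index bounds of the same kind are used by Losev \cite{Lo1,Lo2} to compute Cartan spaces and Weyl groups of homogeneous varieties, and no novelty is claimed for the list in Proposition~\ref{p:list}. Our proof of Theorem~\ref{th:natred} is a dual form of the one in \cite{CNN}, and in Section~\ref{ss:spheres} we check the GO property with the same stabilisers as are used there.

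Section~\ref{s:pre} contains three known lemmas, with proofs, and the table of metrics. Theorem~\ref{th:natred} is proved in Section~\ref{s:natred}. The proof of Theorem~\ref{th:go} occupies Sections~\ref{s:large} and~\ref{s:small}, which deal with isotropy modules of large and of small index respectively.

\section{Preliminaries}
\label{s:pre}

\subsection{Generalities}

Fix an invariant inner product $\ip$ on $\g$ and let $\m=\h^\perp$. An invariant metric has the form $g(X,Y)=\la B^{-1}X,Y\ra$, where $B$ is a positive definite, symmetric, $\h$-equivariant operator on $\m$, called the \emph{cometric}. We call a symmetric, $\h$-equivariant operator $B$ on $\m$, positive or not, \emph{admissible} if
\begin{equation}\label{eq:go}
\text{for every $X\in\m$ there is $Z\in\h$ such that}\quad [BX+Z,X]=0 .
\end{equation}
As in \cite{CCYZ}, the point of using $B$ is that the condition is linear: the admissible operators form a vector space, and this space contains the identity.

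\begin{lemma}[cf.\ \cite{KV,CCYZ}]\label{l:go}
A metric is GO if and only if its cometric is admissible.
\end{lemma}
\begin{proof}
By the geodesic lemma \cite[Proposition~2.1]{KV}, the metric is GO if and only if for every $Y\in\m$ there is $Z\in\h$ with $g([Y+Z,Y']_\m,Y)=0$ for all $Y'\in\m$. For $Y=BX$ this says that $[BX+Z,X]\perp\m$. But we always have
\begin{equation}\label{eq:perph}
[BX+Z,X]\perp\h .
\end{equation}
Indeed, $[Z,X]\in\m$, and $\la[BX,X],W\ra=-\la B\ad_WX,X\ra=0$ for $W\in\h$, because $B\ad_W$ is skew-symmetric.
\end{proof}

Let $\tg$ be the centraliser of $\h$ in $\g$. As $\h=[\h,\h]$, we have $\tg\subset\m$, and clearly $[\tg,\m]\subset\m$.

\begin{lemma}[cf.\ {\cite[Corollary~4]{Nik}}]\label{l:norm}
An admissible operator $B$ commutes with $\ad_T$ for all $T\in\tg$.
\end{lemma}
\begin{proof}
By \eqref{eq:go}, $\la B\ad_TX,X\ra=-\la[BX,X],T\ra=\la[Z,X],T\ra=0$ for all $X \in \m$. Hence $B\ad_T$ is skew-symmetric, which is the claim.
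\end{proof}

\subsection{The table}

In each row of Table~\ref{t:go} we have an orthogonal decomposition $\m=\tg\oplus U\oplus V$ such that $\kg=\h\oplus\tg\oplus U$ is the subalgebra of a symmetric pair $(\g,\kg)$. This subalgebra is $\so(8)\oplus\so(p)$ in rows (1)--(3), $\so(2n)$ in row (6), $\ug(2n)$ in row (9), $\so(7)$ in row (10), $\so(7)\oplus\so(2)$ in row (11), and $\h\oplus\tg$ elsewhere.

In row (10) the table comprises all invariant metrics. In the other rows it comprises those whose cometric acts on $\tg$, $U$ and $V$ by positive scalars $\beta_\tg,\beta_U,\beta_V$ subject to the relation in the last column. In row (5), each of the two summands of $\tg$ has its own scalar. The eigenvalues used in \cite[Table~1]{CNN} are the reciprocals of ours.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|l|c|c|c|l|}
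\hline
 & $\g,\ \h$ & $\tg$ & $U$ & $V$ & Relation\\
\hline
(1)--(3) & $\so(8+p),\ \spin(7)$ & $\so(p)$ & $\br^7$ & $\br^8\otimes\br^p$ & $\beta_\tg=\beta_V$ if $p=2,3$\\
(4) & $\eg_6,\ \so(10)$ & $\br$ & $0$ & $\bc^{16}$ & none\\
(5) & $\su(n+p),\ \su(n)$ & $\su(p)\oplus\br$ & $0$ & $\bc^n\otimes\bc^p$ & $\beta_{\su(p)}=\beta_V$\\
(6) & $\so(2n+1),\ \su(n)$ & $\br$ & $\Lambda^2\bc^n$ & $\bc^n$ & $n$ even: $\beta_\tg=\beta_U$\\
 & & & & & $n$ odd: $n\beta_\tg=(n-1)\beta_U+\beta_V$\\
(7) & $\so(4n+2),\ \su(2n+1)$ & $\br$ & $0$ & $\Lambda^2\bc^{2n+1}$ & none\\
(8) & $\spg(n+1),\ \spg(n)$ & $\spg(1)$ & $0$ & $\bH^n$ & none\\
(9) & $\su(2n+1),\ \spg(n)$ & $\br$ & $\br^{2n^2-n-1}$ & $\bc^{2n}$ & none\\
(10) & $\so(8),\ \g_2$ & $0$ & $\br^7$ & $\br^7$ & any invariant metric\\
(11) & $\so(9),\ \g_2$ & $\so(2)$ & $\br^7$ & $\br^7\otimes\br^2$ & $\beta_\tg=\beta_V$\\
\hline
\end{tabular}
\vskip 2mm
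\caption{The metrics of Theorem~\ref{th:go}}\label{t:go}
\end{table}

\subsection{Natural reductivity}

\begin{lemma}[cf.\ {\cite[Proposition~2.10]{KV}}, \cite{CNN}]\label{l:nr}
A metric with cometric $B$ is naturally reductive if and only if there is a linear map $L:\m\to\h$ such that $[BX+LX,X]=0$ for all $X\in\m$.
\end{lemma}
\begin{proof}
Averaging over $H$ makes such a map $L$ equivariant. The invariant complements to $\h$ are the spaces $\p=(B+L)\m$ with $L:\m \to \h$ linear and equivariant. For $P=BX+LX$ and $P'\in\p$ we have $g([P,P']_\p,P)=\la[P,P'],X\ra=\la P',[X,P]\ra$. By \eqref{eq:perph}, this vanishes for all $P' \in \p$ exactly when $[P,X]=0$.
\end{proof}

\section{Naturally reductive spaces. Proof of Theorem~\ref{th:natred}}
\label{s:natred}

Take $\ip=\sum_i\ip_i$. For real numbers $b_i$, put $S=\sum_i b_i\pi_i$ and define $B_S$ on $\m$ by $B_SX=(SX)_\m$. We claim that the naturally reductive cometrics are the positive definite operators of this form.

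If $B_S$ is positive definite, its metric is naturally reductive by Lemma~\ref{l:nr}, since $[SX,X]=0$. The complement is $\p=S\m$, and the inner product on it is the restriction of $\sum_{b_i\ne0}\gamma_i\ip_i$, where $\gamma_i=b_i^{-1}$.

Conversely, let $g$ be naturally reductive with respect to $\p$. By Kostant's theorem \cite[Theorem~4]{Kos}, the ideal $\q=\p+[\p,\p]$ has a nondegenerate invariant symmetric form $Q$ with $Q|_\p=g$ and $Q(\p,\q\cap\h)=0$. Write $Q=\sum_{\g_i\subset\q}\gamma_i\ip_i$, and let $b_i=\gamma_i^{-1}$ if $\g_i\subset\q$ and $b_i=0$ otherwise. For $X\in\m$ and $P\in\q$ we have $Q(SX,P)=\la X,P\ra$. Hence $SX\in\p$ and $g(SX,P)=\la X,P\ra$ for all $P\in\p$, so the cometric of $g$ is $B_S$.

It remains to see when $B_S$ is positive definite. The space $\m$ is the sum of the orthogonal complements to $\pi_i\h$ in $\g_i$ and of the space of vectors $\sum_{i\in I}\pi_iY_i$ with $Y_i\in\h$, $\sum Y_i=0$. So we need $b_i>0$ for $i\notin I_0$, and $\sum_{i\in I}b_i|Y_i|^2>0$ for all nonzero families with $\sum Y_i=0$. This holds if all the $b_i$ are positive, and it allows at most one $b_j\le0$. In the latter case put $s=\sum_{i\in I\setminus\{j\}}\gamma_i$; we have $s>0$, since $\h$ is not an ideal. By the Cauchy--Schwarz inequality, the minimum of $\sum_{i\in I}b_i|Y_i|^2$ for a given $Y_j$ is $(b_j+s^{-1})|Y_j|^2$. The condition is therefore that either $b_j=0$, which is case (a), or $\gamma_j+s<0$, which is the second possibility in case (b). \qed

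\section{GO spaces. Isotropy modules of large index}
\label{s:large}

The following fact concerns representations only and does not require $\h$ to be simple. The traces in its hypothesis are nonpositive, so the hypothesis says that $\m$ has at least the index of the adjoint module.

\begin{proposition}\label{p:trace}
Let a compact Lie group $H$ act orthogonally on a Euclidean space $\m$, and suppose that
\begin{equation}\label{eq:index}
\Tr_\m Z^2\le\Tr_\h(\ad_Z)^2\qquad\text{for all }Z\in\h .
\end{equation}
Let $\xi:\m\to\m$ be an equivariant, homogeneous quadratic map with $\xi(X)\in\h X$ for all $X \in \m$. Then $\xi(X)=(LX)X$ for some linear map $L:\m\to\h$.
\end{proposition}
\begin{proof}
Write $\xi(X)=\frac12C(X,X)$ with $C$ symmetric and bilinear, so that the differential of $\xi$ at $X$ is $C_X=C(X,\cdot)$. Let $\{e_a\}$ be an orthonormal basis of $\m$ and put $c_{abd}=\la C(e_a,e_b),e_d\ra$. The norm $\|\xi\|^2=\sum c_{abd}^2$ on the space of quadratic maps is $H$-invariant.

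The maps $X\mapsto(LX)X$, with $L$ an arbitrary linear map, form an invariant subspace, and all of them are tangent to the orbits. Subtracting from $\xi$ its orthogonal projection to this subspace does not affect the hypotheses. So we may assume that $\xi$ is orthogonal to the subspace, and we have to show that $\xi=0$. For $X \in \m$ and $Z \in \h$, the inner product of $\xi$ with the map $Y\mapsto\la X,Y\ra ZY$ is $2\sum_b\la C_Xe_b,Ze_b\ra$. Therefore
\begin{equation}\label{eq:cross}
\Tr(ZC_X)=0\qquad\text{for all }X\in\m,\ Z\in\h .
\end{equation}

Let $X$ be a point whose orbit has maximal dimension, and choose $Z\in\h$ with $\xi(X)=ZX$. Near $X$ the spaces $\h Y$ form a smooth distribution, and $Y\mapsto\xi(Y)-ZY$ is a section of it which vanishes at $X$. Hence the differential $D=C_X-Z$ of this section maps $\m$ into $\h X$. Moreover, equivariance gives $C_X(WX)=W\xi(X)$ for $W\in\h$, and so
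\[
D(WX)=WZX-ZWX=[W,Z]X .
\]
Thus $\ad_Z$ preserves the stabiliser $\h_X$, and $D$ acts on $\h X\cong\h/\h_X$ as $-\ad_Z$. By \eqref{eq:cross} and the skew-symmetry of $\ad_Z$ on $\h_X$, we obtain
\[
\Tr C_X^2+\Tr_\m Z^2=\Tr D^2=\Tr_{\h/\h_X}(\ad_Z)^2\ \ge\ \Tr_\h(\ad_Z)^2 .
\]
Now \eqref{eq:index} gives $\Tr C_X^2\ge0$. The points $X$ considered are dense, so this holds for all $X\in\m$.

On the other hand, $\xi(X) \in \h X$ implies $\la\xi(X),X\ra=0$, whose polarisation is $c_{abd}+c_{adb}+c_{bda}=0$. Multiply by $c_{abd}$ and sum over all indices. As $c_{abd}=c_{bad}$, the result is
\[
0=\|\xi\|^2+2\sum_{a,b,d}c_{abd}c_{adb}=\|\xi\|^2+2\sum_a\Tr C_{e_a}^2 .
\]
All the terms on the right are nonnegative, so $\xi=0$.
\end{proof}

\begin{proposition}\label{p:large}
If $\Tr_\g(\ad_Z)^2\le2\Tr_\h(\ad_Z)^2$ for all $Z\in\h$, then every GO metric on $G/H$ is naturally reductive.
\end{proposition}
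\begin{proof}
The assumption is \eqref{eq:index} for the isotropy module. By Lemma~\ref{l:go}, Proposition~\ref{p:trace} applies to $\xi(X)=[X,BX]$, and Lemma~\ref{l:nr} gives the result.
\end{proof}

\begin{remark}
The simplicity of $\h$ has not been used in Proposition~\ref{p:large}. Its hypothesis holds trivially for a torus and for the diagonal subgroup of a power of a compact group. So it also reproves the natural reductivity of GO metrics in the settings of \cite{Sou} and \cite{NN}.
\end{remark}

We can now reduce Theorem~\ref{th:go} to the case of simple $\g$. Let $B$ be the cometric of a GO metric which is not naturally reductive. If $\h$ projects nontrivially to two simple ideals, then $\g$ contains two copies of the adjoint module of $\h$, contrary to Proposition~\ref{p:large}. So $\h$ is a proper subalgebra of a single simple ideal, say $\g_1$, and the sum $\g'$ of the other ideals lies in $\tg$.

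By Lemma~\ref{l:norm}, $B$ commutes with $\ad(\g')$. Hence it preserves each ideal $\g_i=[\g_i,\m]$, $i>1$, acts on it as a scalar, and preserves $\m\cap\g_1$. As $M$ is simply connected, it is then the Riemannian product of $G_1/H$ and a group $G'$ with a bi-invariant metric. For any such product, $[BX,X]$ depends only on the $\g_1$-component of $X$, so $M$ is GO if and only if $G_1/H$ is. By Theorem~\ref{th:natred} with $I_0=\varnothing$, the product is naturally reductive if and only if the metric on $G_1/H$ is normal.

It therefore remains to find the non-scalar admissible operators when $\g$ is simple and the inequality in Proposition~\ref{p:large} fails.

\section{GO spaces. Isotropy modules of small index}
\label{s:small}

\subsection{The pairs}
\label{ss:list}

From now on $\g$ is simple, and $\ip$ is normalised so that the long roots have squared length $2$. Then minus the Killing form is $2\hv(\g)\ip$, where the dual Coxeter number $\hv$ is given by
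\[
\begin{array}{c|cccccccc}
\g & \su(n) & \so(n),\ n\ge5 & \spg(n) & \g_2 & \fg_4 & \eg_6 & \eg_7 & \eg_8\\ \hline
\hv(\g) & n & n-2 & n+1 & 4 & 9 & 12 & 18 & 30
\end{array}
\]
The restriction of $\ip$ to $\h$ is $j$ times the normalised inner product of $\h$, where $j$ is a positive integer, the \emph{Dynkin index} \cite{Dyn}. The inequality in Proposition~\ref{p:large} fails exactly when
\begin{equation}\label{eq:small}
j\,\hv(\g)<2\hv(\h).
\end{equation}

\begin{lemma}\label{l:mono}
For compact simple algebras $\h\subset\g$ we have $\hv(\h)\le\hv(\g)$. In particular, \eqref{eq:small} implies $j=1$.
\end{lemma}
\begin{proof}
The adjoint orbit of a long root vector in $\g^\bc$ has dimension $2\hv(\g)-2$ \cite{Wan}. No nonzero orbit has a smaller dimension, since the closure of the cone over any such orbit contains a highest root vector. The orbit of a long root vector spans $\g^\bc$, so it contains a vector $x$ whose projection $y$ to $\h^\bc$ is nonzero. The projection maps $[\h^\bc,x]$ onto $[\h^\bc,y]$, whence $2\hv(\g)-2\ge\dim[\h^\bc,x]\ge\dim[\h^\bc,y]\ge2\hv(\h)-2$.
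\end{proof}

\begin{proposition}\label{p:list}
Up to isomorphism, a pair of compact simple algebras $\h\subsetneq\g$ satisfying \eqref{eq:small} appears in Table~\ref{t:go} or Table~\ref{t:rest}, or is $(\fg_4,\so(8))$, or is one of the isotropy irreducible pairs
\begin{gather*}
(\so(n+1),\so(n)),\quad (\su(2n),\spg(n)),\quad (\so(7),\g_2),\quad (\so(8),\spin(7)),\\
(\g_2,\su(3)),\quad (\fg_4,\so(9)),\quad (\eg_6,\fg_4).
\end{gather*}
\end{proposition}

Table~\ref{t:rest} has the same conventions as Table~\ref{t:go}. The symmetric subalgebra $\kg=\h\oplus\tg\oplus U$ is $\so(9)$ in row (14) and $\so(10)\oplus\br$ in row (15). For the decompositions of the exceptional algebras, see \cite{Ada}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|}
\hline
 & $\g,\ \h$ & $\tg$ & $U$ & $V$\\
\hline
(12) & $\so(n+p),\ \so(n)$, \ $2\le p\le n-3$ & $\so(p)$ & $0$ & $\br^n\otimes\br^p$\\
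(13) & $\spg(n+p),\ \spg(n)$, \ $2\le p\le n$ & $\spg(p)$ & $0$ & $\bH^n\otimes_\bH\bH^p$\\
(14) & $\fg_4,\ \so(7)$ & $\so(2)$ & $\br^7\otimes\br^2$ & $\br^8\otimes\br^2$\\
(15) & $\eg_6,\ \so(9)$ & $\so(2)$ & $\br^9$ & $\br^{16}\otimes\br^2$\\
(16) & $\so(4n),\ \su(2n)$, \ $n\ge2$ & $\br$ & $0$ & $\Lambda^2\bc^{2n}$\\
(17) & $\eg_7,\ \eg_6$ & $\br$ & $0$ & $\bc^{27}$\\
(18) & $\eg_7,\ \so(12)$ & $\spg(1)$ & $0$ & $\bH^{16}$\\
(19) & $\eg_8,\ \eg_7$ & $\spg(1)$ & $0$ & $\bH^{28}$\\
\hline
\end{tabular}
\vskip 2mm
\caption{Further pairs satisfying \eqref{eq:small}}\label{t:rest}
\end{table}

\begin{proof}
Suppose first that $\g$ is classical. The index of a complex $\h$-module $E$ is the Dynkin index of $\h\to\su(E)$; it is additive in $E$. As $j=1$, the defining module of $\g$ has index $1$ over $\h$ if $\g$ is $\su(N)$ or $\spg(N)$, and index $2$ if $\g=\so(N)$, $N\ge7$. By \cite[Table~5]{Dyn} (see also \cite{AVE}), the nontrivial irreducible modules of index at most $2$ are the following, up to automorphisms of $\h$:
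\begin{itemize}
\item index $1$: the standard modules of $\su(n)$ and $\spg(n)$, none of which is orthogonal;
\item index $2$: the standard modules of $\so(n)$, $n\ge5$, and of $\g_2$, and the spin module of $\so(7)$.
\end{itemize}
So the nontrivial part of the defining module is one of these modules or, for $\g=\so(N)$, the sum of a module of index $1$ and its dual. We list the resulting embeddings, with $p \ge 0$ trivial summands, together with the meaning of \eqref{eq:small} for each:
\[
\begin{array}{ll@{\qquad}ll}
\su(n)\subset\su(n+p), & p<n; & \so(n)\subset\so(n+p), & p\le n-3;\\
\spg(n)\subset\su(2n+p), & p\le1; & \spin(7)\subset\so(8+p), & p\le3;\\
\spg(n)\subset\spg(n+p), & p\le n; & \g_2\subset\so(7+p), & p\le2;\\
\su(n)\subset\so(2n+p), & p\le1; & \spg(n)\subset\so(4n+p), & 2n+p<4.
\end{array}
\]
The last one cannot occur with $4n+p\ge7$, and the others are in the statement.

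Now let $\g$ be exceptional. The semisimple parts of its maximal subalgebras are as follows \cite{Dyn}:
\[
\begin{array}{ll}
G_2: & \underline{A_2},\ 2A_1,\ A_1;\\
F_4: & \underline{B_4},\ C_3+A_1,\ 2A_2,\ G_2+A_1,\ A_1;\\
E_6: & \underline{D_5},\ \underline{F_4},\ A_5+A_1,\ 3A_2,\ C_4,\ G_2+A_2,\ G_2,\ A_2;\\
E_7: & \underline{E_6},\ \underline{D_6}+A_1,\ A_7,\ A_5+A_2,\ F_4+A_1,\ G_2+C_3,\ G_2+A_1,\ 2A_1,\ A_2,\ A_1;\\
E_8: & \underline{E_7}+A_1,\ D_8,\ A_8,\ E_6+A_2,\ 2A_4,\ F_4+G_2,\ A_2+A_1,\ B_2,\ A_1.
\end{array}
\]
The algebra $\h$ lies in one of them, and since $j=1$ it lies in a single simple ideal $\sg$. By Lemma~\ref{l:mono}, $2\hv(\sg)\ge2\hv(\h)>\hv(\g)$, so $\sg$ is one of the underlined ideals. The pairs $(\g,\sg)$ are in the statement.

If $\h\ne\sg$, then $(\sg,\h)$ again satisfies \eqref{eq:small}, so it is a pair already found, taking the exceptional algebras in the above order. The requirement $2\hv(\h)>\hv(\g)$ leaves only $\so(8),\so(7),\spin(7)\subset\so(9)\subset\fg_4$, and $\so(9)$ inside $\so(10)\subset\eg_6$ or inside $\fg_4\subset\eg_6$. The triality of $\so(8)$ extends to $\fg_4$ and takes $\spin(7)$ to $\so(7)$. The subalgebra $\so(9)\subset\fg_4$ is the intersection of $\fg_4$ with a copy of $\so(10)$ in $\eg_6$. So we only get $(\fg_4,\so(8))$ and rows (14) and (15).
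\end{proof}

\subsection{The GO condition}

Let $B$ be admissible. For an isotropy irreducible pair, $B$ is a scalar. For $(\fg_4,\so(8))$, the module $\m$ is the sum of three inequivalent irreducible modules $\m_1,\m_2,\m_3$, and the bracket of any two of them is the third. Let $B=\beta_i\,\id$ on $\m_i$. For $X=X_1+X_2 \in \m_1\oplus\m_2$ we have $[BX,X]=(\beta_1-\beta_2)[X_1,X_2]\in\m_3$, whereas $[\h,X]\subset\m_1\oplus\m_2$. So $\beta_1=\beta_2$, and by symmetry $B$ is again a scalar.

We turn to the two tables, leaving row (10) until Section~\ref{ss:spheres}. In all other rows, $V$ is irreducible over $\h\oplus\tg$, and $U$ is either zero or irreducible and inequivalent to $V$. (Their dimensions differ, except in row (6) with $n=3$, where $\tg$ acts on them with weights $2$ and $1$.) By Lemma~\ref{l:norm}, $B$ is a scalar on $U$, on $V$, on each simple ideal of $\tg$, and on the centre of $\tg$, which has dimension at most one.

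Subtracting a multiple of the identity, \emph{we assume from now on that $B|_V=0$}. Since $[\kg,\kg]\subset\kg$ and $[\kg,V]\subset V$, condition \eqref{eq:go} for such an operator reads as follows (cf.\ the criterion for fibrations in \cite{Gor,Tam}):
\begin{equation}\label{eq:fib}
\begin{gathered}
\text{for all $X\in\tg\oplus U$ and $Y\in V$ there is $Z\in\h$ such that}\\
[BX+Z,X]=0\quad\text{and}\quad[BX+Z,Y]=0 .
\end{gathered}
\end{equation}

The second equation gives $[BX,Y]\in[\h,Y]$. So \emph{the image of $B$ preserves every $\h$-submodule of $V$}. No nonzero element of $\so(p)$, of $\su(p)$, or of $\spg(p)$ with $p\ge2$ preserves all the lines in $\br^p$, $\bc^p$ or $\bH^p$ respectively. Hence $B$ vanishes on $\tg$ in rows (1)--(3) and (11)--(15), and on $\su(p)$ in row (5). In rows (14) and (15), $\h$ and $U$ generate the algebra $\so(9)$, respectively $\so(10)$, which acts irreducibly on $V$, while $\h$ does not. So $B$ vanishes on $U$ as well.

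Thus $B=0$ in rows (12)--(15), and the relations in rows (1)--(3), (5) and (11) are necessary.

\subsection{Rows (4), (7) and (16)--(19)}
\label{ss:roots}

Here $U=0$, all the roots of $\g$ have the same length, and $B$ is a scalar on $\tg$. If $B\ne0$, then \eqref{eq:fib} says that every $T\in\tg$ has the following property:
\begin{equation}\label{eq:T}
\text{for every $Y\in V$ there is $Z\in\h$ such that } [T+Z,Y]=0 .
\end{equation}
Let $T\ne0$. Take a Cartan subalgebra of $\g$ which lies in $\kg$ and contains $T$, and regard the roots as vectors in it. Let $\gamma_1,\dots,\gamma_r$ be mutually orthogonal roots whose root planes lie in $V$, and choose a nonzero vector $Y_k$ in the root plane of each $\gamma_k$. The corresponding subalgebras $\su(2)$ commute, so $[\g,Y]$ contains every $\gamma_k$ when $Y=\sum Y_k$. The centraliser of this $Y$ is therefore orthogonal to all the $\gamma_k$. As $\la T+Z,T\ra\ne0$, we see that \emph{\eqref{eq:T} fails if $T$ lies in the span of the $\gamma_k$}.

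In rows (18) and (19), $\tg$ is the subalgebra $\su(2)$ of a root $\theta$, and $V$ is the sum of the root planes of the roots $\gamma$ with $\la\gamma,\theta\ra=1$. All roots being conjugate, we can write $\theta=\ve_1+\ve_2$ in a subsystem of type $D_4$. The four roots $\ve_1\pm\ve_3$, $\ve_2\pm\ve_4$ add up to $2\theta$, so \eqref{eq:T} fails for $T=\theta$, and $B=0$.

In rows (4), (7), (16) and (17), the pair $(\g,\kg)$ is Hermitian and $\tg=\br T$, where $\ad_T$ is the complex structure of $V$. By Harish-Chandra's theorem \cite[Ch.~VIII, \S7]{Hel}, we can choose the $\gamma_k$, with $\la\gamma_k,T\ra=1$, so that the $Y_k$ span a maximal abelian subspace $\ag\subset V$. Then $r$ is the rank of the symmetric pair, and $T'=T-\frac12\sum\gamma_k$ is the component of $T$ orthogonal to the $\gamma_k$. If $T'=0$, then \eqref{eq:T} fails. If $T'\ne0$, then $T' \in \kg$ centralises $\ag$ and $\la T',T\ra\ne0$, so \eqref{eq:T} holds for $Y\in\ag$. It then holds for all $Y \in V$, since $\exp(\ad\kg)$ moves every $Y$ into $\ag$ while preserving $T$ and $\h$. (This is the familiar distinction between tube and non-tube type.)

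As $2\hv(\g)|T|^2=-\Tr(\ad_T)^2=\dim V$, we have
\[
2\hv(\g)\,|T'|^2=\dim V-r\,\hv(\g).
\]
The right-hand side is $32-2\cdot12$ for $\g = \eg_6$, it is $54-3\cdot18$ for $\g = \eg_7$, and it is $m(m-1)-\lfloor m/2\rfloor(2m-2)$ for $\g = \so(2m)$. It vanishes in rows (16) and (17), where $B=0$. It does not vanish in rows (4) and (7), where $B$ can therefore be any scalar on $\tg$.

\subsection{The remaining rows}
\label{ss:spheres}

We use two elementary facts.
\begin{enumerate}[label=(\roman*)]
\item Given $p<n$ vectors in $\bc^n$ and $t\in\br$, some $Z\in\su(n)$ multiplies all of them by $\ic t$. Indeed, take $\ic t$ on their span and adjust the trace on its orthogonal complement.
\item Given $Y\in\bH^n$ and a real skew-symmetric operator $R$ on $\bH^n$, some $Z\in\spg(n)$ satisfies $(R+Z)Y=0$. This is because $\Sp(n)$ is transitive on the spheres.
\end{enumerate}

\subsubsection*{Rows (5) and (8)} Here the first equation of \eqref{eq:fib} holds for every $Z$. In row (5), $BX$ acts on $V=(\bc^n)^p$ as an imaginary scalar, and the second equation is solved by (i). In row (8) it is solved by (ii).

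\subsubsection*{Rows (1)--(3), (10) and (11)} We show that the orthogonal projection $B$ onto $U$ is admissible. The algebra $\h\oplus U$ is $\so(8)$, respectively $\so(7)$, and it commutes with $\tg$. Let $R=BX\ne0$. The stabiliser $\h_R$ is $\su(4)$ acting on $\br^8=\bc^4$, respectively $\su(3)$ acting on $\br^7=\br\oplus\bc^3$. Since $R$ commutes with $\h_R$, it acts as an imaginary scalar on $\bc^4$, respectively on $\bc^3$, and as zero on the summand $\br$. An element $Y\in V$ consists of at most three vectors of $\br^8$, respectively at most two vectors of $\br^7$. By (i), some $Z\in\h_R$ satisfies $[R+Z,Y]=0$, and clearly $[R+Z,X]=0$.

This settles rows (1)--(3) and (11). In row (10), $\m=\br^7\otimes\br^2$, and the symmetric equivariant operators correspond to the symmetric operators on $\br^2$. The triality automorphism with the fixed algebra $\g_2$ preserves admissibility and rotates $\br^2$ through $\pm 2\pi/3$. So the projections onto three different lines of $\br^2$ are admissible. They span all the symmetric operators, and hence every invariant metric is GO, as was known from \cite{Zil}.

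\subsubsection*{Row (9)} The space $U$ consists of the operators $\ic S$ on $V=\bc^{2n}=\bH^n$, with $S$ quaternionic Hermitian and traceless. Given $X \in \tg \oplus U$, we can therefore split $V$ into $n$ orthogonal quaternionic lines on each of which $X$ and $BX$ act as imaginary scalars. The corresponding subalgebra $\spg(1)^n\subset\h$ commutes with $X$, and so does $BX$. Applying (ii) on each line, we find $Z$ in this subalgebra which solves \eqref{eq:fib}. So there is no relation.

\subsubsection*{Row (6)} Here $\kg=\so(2n)$ acts on $V=\bc^n$, the algebra $\tg$ is spanned by $J=\ic\,\id$, and $U$ consists of the conjugate-linear elements of $\kg$. Let $BJ=cJ$ and $B|_U=b\,\id$. For $X=tJ+R$ with $R\in U$, write $BX+Z=bX+F$, where $F=Z+(c-b)tJ$. Then \eqref{eq:fib} asks for $F\in\ug(n)$ such that
\[
[F,R]=0,\qquad (F+bX)Y=0,\qquad \Tr_\bc F=\ic n(c-b)t .
\]
By the normal form of complex skew-symmetric matrices, $\bc^n$ is the orthogonal sum of $k=\lfloor n/2\rfloor$ complex planes and, for odd $n$, a line, such that $R$ acts on each plane as a real multiple of a quaternionic structure and vanishes on the line. The centraliser of $R$ in $\ug(n)$ contains $\su(2)^k$ for even $n$ and $\su(2)^k\oplus\ug(1)$ for odd $n$, with equality for generic $R$.

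On each plane, the second equation has a solution in $\su(2)=\spg(1)$ by (ii). On the line it is solved by $F=-\ic bt$, and for generic $Y$ this is the only solution. So the first two equations can always be solved with $\Tr_\bc F=0$ for even $n$ and with $\Tr_\bc F=-\ic bt$ for odd $n$, and generically no other trace is possible. Hence $B$ is admissible if and only if $c=b$ for even $n$, and $nc=(n-1)b$ for odd $n$. Since $c=\beta_\tg-\beta_V$ and $b=\beta_U-\beta_V$, these are the relations in Table~\ref{t:go}.

\smallskip

We have shown that non-scalar admissible operators occur only in rows (1)--(11), and that the positive definite admissible operators there are those of Table~\ref{t:go}. Together with the reduction in Section~\ref{s:large}, this proves Theorem~\ref{th:go}. \qed

\end{document}
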